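\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\no}[1]{\lVert #1\rVert}
\newcommand{\W}[1]{(\mathrm W_{#1})}
\newcommand{\Ls}[1]{(\mathrm L_{#1})}
\newcommand{\RH}[1]{(\mathrm{RH}_{#1})}
\newcommand{\Sp}[1]{(\mathrm S_{#1})}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title[The exact range of sparse bounds]{The exact range of sparse gradient bounds for nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

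\begin{document}

\begin{abstract}
We characterize sparse gradient bounds for monotone divergence form systems of $p$-growth with measurable coefficients. For $\max(1,p-1)<r<q<\infty$, the $(r,q')$ sparse bound holds if and only if the solution operator is of weak type $(r,r)$ and of strong type $(q,q)$. The second condition can be replaced by a reverse H\"older inequality for single solutions of the homogeneous equation. In particular, nonlinear equations with VMO coefficients admit every finite $q$. At $q=\infty$ we prove pointwise sparse domination for nonlinear equations of quadratic growth with Dini continuous coefficients, and we show that Lipschitz estimates for the homogeneous equation are not sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $\theta\in(0,1)$. We call a collection $\mathcal P$ of cubes in $\R^n$ $\theta$-sparse when there are pairwise disjoint sets $E_P\subset P$, $P\in\mathcal P$, with $|E_P|\ge\theta|P|$. The control of operators by sums over such collections goes back to Lerner \cite{Le}, and its formulation with two exponents is due to Bernicot, Frey and Petermichl \cite{BFP}. Such a bound contains a range of Lebesgue space estimates together with their quantitative weighted versions.

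Saari, Wang and Wei \cite{SWW} introduced sparse bounds for the problem
\begin{equation}\label{eq}
\dive a(x,\nabla u)=\dive F\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
For nonlinear equations of quadratic growth in Lipschitz domains, their Theorem 1.1 involves $L^2$ averages of $F$ and an upper exponent $q>2$ of Meyers type. Their iteration needs a reverse H\"older inequality for the \emph{difference} of two solutions. The difference solves a linear equation whose coefficients are only known to be measurable, however regular $a$ may be. For this reason the wider ranges in \cite{SWW} are confined to linear equations, as is the sequel \cite{SSWW}.

In this paper we dispense with regularity of differences and identify the range exactly. We allow systems and any growth $1<p<\infty$. The coefficient $a$ is monotone and measurable in $x$, and $\Omega$ is a bounded open set with thick complement, for example a Lipschitz domain (Definition \ref{def}). For $F\in L^{p'}(\Omega)$ and the solution $u$ of \eqref{eq}, we put
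\[
TF=\nabla u,\qquad h_F=|F|^{1/(p-1)},\qquad m=\max(1,p-1).
\]
Functions on $\Omega$ are extended by zero, and $\la{g}_{E,s}=(\fint_E|g|^s)^{1/s}$. We compare four properties. Each is required to hold with constants independent of the functions and cubes involved.
\begin{itemize}
\item[$\W r$] $\no{TF}_{L^{r,\infty}}\le C\no{h_F}_{L^r}$.
\item[$\Ls q$] $\no{TF}_{L^q}\le C\no{h_F}_{L^q}$.
\item[$\RH q$] $\la{\nabla v}_{Q,q}\le C\la{\nabla v}_{2Q,p}$ whenever $Q$ is a cube, $v\in W^{1,p}_0(\Omega)$ and $\dive a(x,\nabla v)=0$ in $\Omega\cap2Q$.
\item[$\Sp{r,q}$] For each $F$ and each bounded $g\ge0$ there is a $\theta$-sparse family $\mathcal P$ with
\[
\int_\Omega|TF|\,g\le C\sum_{P\in\mathcal P}|P|\la{h_F}_{3P,r}\la{g}_{P,q'} .
\]
\end{itemize}

\begin{theorem}\label{main}
Let $m<r<q<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] The sparse bound $\Sp{r,q}$ holds.
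\item[(ii)] Both $\W r$ and $\Ls q$ hold.
\item[(iii)] Both $\W r$ and $\RH q$ hold.
\end{enumerate}
\end{theorem}

Thus unweighted estimates imply the sparse bound with no loss in either exponent. Theorem \ref{general} below gives a stronger conclusion, in which the sparse family is independent of $g$ and a source term $f$ in non-divergence form is allowed.

\begin{corollary}\label{cor}
There are $m<r<p<q$, depending only on the structural constants in Definition \ref{def}, for which $\Sp{r,q}$ holds. If the equation is scalar, $\Omega$ is a $C^1$ domain and $a$ has vanishing mean oscillation in the sense of Section \ref{s:vmo}, then $\Sp{r,q}$ holds with the same $r$ and every $q<\infty$.
\end{corollary}

For $p=2$, the first assertion in the form of Theorem \ref{general} contains \cite[Theorem 1.1]{SWW} and lowers its exponent on $F$ below $2$. The second assertion takes nonlinear equations beyond the Meyers range. Some condition at the lower end is unavoidable. Schikorra \cite{Sch} showed that $\Ls r$ fails for $r$ near $m$ for the $p$-Laplacian in the disc when $p\ne2$, and by Lemma \ref{interp} the same is true of $\W r$.

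We next consider $q=\infty$. We do so for the class of coefficients used in \cite{SWW}, which we call \emph{quadratic} (Definition \ref{def}).

\begin{theorem}\label{dini}
Let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(t)\,dt/t<\infty$. Let $\Omega$ be a bounded $C^{1,\omega}$ domain and $a$ a quadratic coefficient with
\begin{equation}\label{modulus}
|a(x,\xi)-a(y,\xi)|\le\omega(|x-y|)|\xi| .
\end{equation}
There are $r\in(1,2)$ and $C$ such that every $F\in L^2(\Omega)$ admits a $\frac14$-sparse family $\mathcal P$ with
\[
|TF|\le C\sum_{P\in\mathcal P}\la{F}_{3P,r}1_P\quad\text{a.e.}
\]
In particular, $\Sp{r,\infty}$ holds.
\end{theorem}

One might expect $\RH\infty$ alone to be enough. It is not, so the restriction $q<\infty$ in Theorem \ref{main} cannot be removed.

\begin{theorem}\label{counter}
In the unit ball of $\R^n$, $n\ge2$, there is a quadratic coefficient satisfying \eqref{modulus} with $\omega(0+)=0$, for which $\RH\infty$ holds and $\Sp{r,\infty}$ fails for every $r\in[1,\infty)$.
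\end{theorem}

We do not treat the endpoint $r=m$, and at $q=\infty$ we have a sufficient condition rather than a characterization. In particular, Theorem \ref{dini} does not contain the $(1,1)$ bound for linear equations in \cite{SWW}.

Let us describe the proofs and their sources. We stop on averages of $\nabla u$ itself, in the spirit of \cite{LLO}, and keep only those stopping cubes on which the datum is not negligible. On the other cubes $u$ is close to one solution of the homogeneous equation, and their contribution is a geometric series. This comparison comes from Caffarelli and Peral \cite{CP}. For linear equations, the equivalence of $L^q$ bounds and reverse H\"older inequalities is due to Shen \cite{Shen}.

The main difficulty is that $F$ is small only in $L^r$, possibly below the energy exponent, where $T$ is not assumed continuous. We overcome it by cutting off the gradient and the flux together, with an error that is more integrable than either. The gain from extending off a good hypersurface is an idea of Fonseca and Mal\'y \cite{FM}. We also use nonlinear interpolation in the manner of Tartar \cite{Ta}, and Lipschitz truncation as in \cite{Lew,DKS,DSV}. Theorem \ref{dini} combines Lerner's stopping time for oscillations \cite{Le} with excess decay; related pointwise estimates for the $p$-Laplace system appear in \cite{BCDKS}. The example rests on a reduction to an ordinary differential equation, a device used for linear equations in \cite{JMV,MM}.

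\section{Preliminaries}

\subsection{Notation and generalities}
Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $\mathcal D(Q)$ is the collection of its dyadic subcubes. We write $\no\cdot_s$ and $\no\cdot_{s,t}$ for Lebesgue and Lorentz norms. Let $M$ be the uncentred maximal operator over open cubes, and let $M_sg=(M|g|^s)^{1/s}$. The operator $M_s$ is of weak type $(s,s)$ and is bounded on the Lorentz spaces with first index larger than $s$. We use Kolmogorov's inequality in the form
\[
\no{1_Eg}_s\le C|E|^{1/s-1/r}\no g_{r,\infty},\qquad s<r.
\]

\subsection{Solutions}
\begin{definition}\label{def}
Throughout, $\Omega\subset\R^n$ is bounded and open, and
\[
|B(x,\rho)\setminus\Omega|\ge c_0|B(x,\rho)|\qquad(x\notin\Omega,\ \rho>0)
\]
for some $c_0>0$. The coefficient $a:\Omega\times\R^{N\times n}\to\R^{N\times n}$ is measurable in $x$, continuous in $\xi$, and satisfies
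\[
|a(x,\xi)|\le\Lambda|\xi|^{p-1},\qquad (a(x,\xi)-a(x,\eta))\cdot(\xi-\eta)\ge\lambda D(\xi,\eta),
\]
where $D(\xi,\eta)=(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2$. The structural constants are $n,N,p,\lambda,\Lambda,c_0$. We call $a$ \emph{quadratic} if $p=2$, $N=1$, and $a(x,\cdot)$ is $C^1$ and $\Lambda$-Lipschitz.
\end{definition}

We say that $u$ is a \emph{solution in a cube $Q$} with datum $F\in L^{p'}(\Omega)$ if $u\in W_0^{1,p}(\Omega)$ and
\[
\int(a(x,\nabla u)-F)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in W^{1,p}_0(\Omega\cap Q).
\]
It is \emph{homogeneous in $Q$} if this holds with $F=0$. The theory of monotone operators shows that $T$ is well defined, and testing with $u$ gives $\Ls p$. Our hypotheses and their constants are invariant under translations and dilations of $x$, and under replacing $a$ by $A^{1-p}a(x,A\xi)$. We use this to normalize cubes and averages.

By separating the cases $|\xi|\ge2|\eta|$ and $|\xi|<2|\eta|$ and applying Young's inequality, one obtains for $y\ge0$
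\begin{align}
|\xi|&\le2|\eta|+CD(\xi,\eta)^{1/p},\label{D1}\\
y^{p-1}|\xi-\eta|&\le\varepsilon D(\xi,\eta)+C_\varepsilon\big(y^p+1_{\{p<2\}}\,y^{2p-2}|\eta|^{2-p}\big).\label{D2}
\end{align}

The inequality $\RH q$ improves itself. If it holds for some $q>p$, Gehring's lemma \cite[Chapter 6]{Giu} gives $q_1>q$ such that
\[
\la{\nabla v}_{Q,q_1}\le C\la{\nabla v}_{2Q,q}\le C\la{\nabla v}_{4Q,p}
\]
for $v$ homogeneous in $4Q$. Covering a cube by smaller ones then gives $\RH{q_1}$.

\subsection{Whitney averages}
Let $O\subsetneq\R^n$ be open, and let $R_j$ be the maximal standard dyadic cubes with $100\sqrt n\,\ell(R_j)\le\dist(R_j,O^c)$. These cubes partition $O$, their sides are comparable to their distances to $O^c$, and the sides of touching cubes differ by at most a factor $2$. The cubes $R_j^*=20R_j$ lie in $O$ and have bounded overlap. Let $\{\phi_j\}$ be a smooth partition of unity on $O$, with $\phi_j$ supported in $\frac98R_j$ and $|\nabla\phi_j|\le C/\ell(R_j)$.

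For $w\in W_0^{1,p}(\Omega)$, put $w_j=\fint_{R_j}w$ if $2R_j\subset\Omega$ and $w_j=0$ otherwise. In the second case $w$ vanishes on a fixed proportion of $4R_j$. Poincar\'e's inequality therefore gives
\begin{equation}\label{poinc}
\la{w-w_i}_{R_j^*,1}\le C\ell(R_j)\la{\nabla w}_{R_j^*,1}
\end{equation}
whenever $R_i$ equals or touches $R_j$, and the same holds with $L^p$ averages. Hence the series in
\[
\Pi w=w-\sum_j\phi_j(w-w_j)
\]
converges in $W_0^{1,p}(\Omega)$. On $R_j$ we have $\nabla\Pi w=\sum_i(w_i-w_j)\nabla\phi_i$, so
\begin{equation}\label{whit}
\nabla\Pi w=\nabla w\ \text{ a.e.\ on }O^c,\qquad|\nabla\Pi w|\le C\la{\nabla w}_{R_j^*,1}\ \text{ on }R_j .
\end{equation}

Suppose now that $|\nabla w|\le Z\in L^p(\R^n)$ and $O=O_t=\{M_mZ>t\}$. Then $w^t=\Pi w$ is the Lipschitz truncation of $w$. A bounded dilate of each $R_j$ meets $O_t^c$, so $\la Z_{R_j^*,m}\le Ct$. Consequently
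\begin{equation}\label{lip}
|\nabla w^t|\le Ct,\qquad\int_{O_t}Z^{p-1}\le Ct^{p-1}|O_t| .
\end{equation}

\subsection{Interpolation}
Although $T$ is not sublinear, monotonicity allows us to interpolate with the energy exponent.

\begin{lemma}\label{interp}
Assume $\W s$, where $s>m$ and $s\ne p$, and let $\Phi(y)=\min(y^s,y^p)$. For each $F$ and $t>0$ we have $|TF|\le U_0+U_1$ with
\[
t^{-s}\no{U_0}_{s,\infty}^s+t^{-p}\no{U_1}_p^p\le C\int\Phi(h_F/t).
\]
In particular,
\begin{equation}\label{distr}
|\{|TF|>t\}|\le C\int\Phi(h_F/t),
\end{equation}
and $\Ls{s_1}$ holds for every $s_1$ strictly between $s$ and $p$.
\end{lemma}

\begin{proof}
Normalize $t=1$. Let $F_0=F1_{\{h_F^s\le h_F^p\}}$, $F_1=F-F_0$, $h_i=h_{F_i}$ and $y=|TF_0|$. Then $\int\Phi(h_F)=\no{h_0}_s^s+\no{h_1}_p^p$. By \eqref{D1} we may take $U_0=2y$ and $U_1=CD(TF,TF_0)^{1/p}$, and $\W s$ controls $U_0$. Subtract the two equations, test with the difference of the solutions, and use \eqref{D2}. This gives
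\[
\no{U_1}_p^p\le C\int h_1^p+C1_{\{p<2\}}\int h_1^{2p-2}y^{2-p}.
\]
Suppose $p<2$. If $s>p$, then $h_1>1$ wherever $h_1\ne0$, so the last integrand is at most $h_1^p+y^p1_{\{y>1\}}$. If $s<p$, then $h_1\le1$, so it is at most $h_1^p+\min(y^p,y^{2-p})$; here $2-p<s<p$. In both cases the function of $y$ has integral at most $C\no y_{s,\infty}^s\le C\no{h_0}_s^s$.

Chebyshev's inequality now gives \eqref{distr}. Integrating it against $t^{s_1-1}\,dt$ gives $\Ls{s_1}$.
\end{proof}

\begin{lemma}\label{mixed}
Assume $\W r$, where $m<r<s\le p$ or $r=s=p$. Let $h_F\le H_0+H_1$ with $\no{H_0}_r\le\delta\le1$ and $\no{H_1}_s\le1$. Then $|TF|\le U_0+U_1$ with $\no{U_0}_{r,\infty}\le C\delta$ and $\no{U_1}_s\le C$.
\end{lemma}

\begin{proof}
For $r=p$ use $\Ls p$ and $U_0=0$. Otherwise let $\Phi(y)=\min(y^r,y^p)$, so that
\begin{equation}\label{split}
\int\Phi(h_F/t)\le C\delta^rt^{-r}+C\int\Phi(H_1/t)\le C\delta^rt^{-r}+Ct^{-s}.
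\end{equation}
Define $t_0$ by $\delta^rt_0^{s-r}=1$. If $s=p$, apply Lemma \ref{interp} with $t=t_0$. If $s<p$, let $U_1=\min(|TF|,t_0)$ and $U_0=|TF|-U_1$. The bound for $U_0$ follows from \eqref{distr} and \eqref{split} for $t\ge t_0$. The same two estimates give
\[
\no{U_1}_s^s\le C\delta^rt_0^{s-r}+C\int_0^\infty t^{s-1}\int\Phi(H_1/t)\,dx\,dt\le C.\qedhere
\]
\end{proof}

\section{A general result}

We write $I_1$ for the Riesz potential of order one.

\begin{theorem}\label{general}
Let $m<r\le p<q<\infty$, and assume $\W r$ and $\RH q$. Let $\theta\in(0,1)$ and let $Q_0\supset\Omega$ be a cube. Let $\nu\in[1,\infty)$ satisfy $\frac1\nu\le\frac1n+\frac{p-1}r$, with strict inequality if $\nu=1$. Suppose that $F\in L^{p'}(\Omega)$, $f\in L^\nu(\Omega)$, $I_1|f|\in L^{p'}(\Omega)$, and that $u\in W_0^{1,p}(\Omega)$ solves
\[
\dive a(x,\nabla u)=\dive F+f\quad\text{in }\Omega.
\]
Set $B(P)=\la{h_F}_{3P,r}+(\ell(P)\la f_{3P,\nu})^{1/(p-1)}$. Then there are a family $\mathcal P\subset\mathcal D(Q_0)$ and disjoint sets $E_P\subset P$, covering almost all of $Q_0$, such that
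\begin{equation}\label{partition}
|E_P|\ge(1-\theta)|P|,\qquad\Big(\frac1{|P|}\int_{E_P}|\nabla u|^q\Big)^{1/q}\le CB(P).
\end{equation}
Consequently, for every measurable $g\ge0$,
\[
\int_\Omega|\nabla u|\,g\le C\sum_{P\in\mathcal P}|P|B(P)\la g_{P,q'} .
\]
The constant depends only on the structural constants, on $r,q,\nu,\theta$, and on the constants in $\W r$ and $\RH q$.
\end{theorem}

Put $\gamma=1+1/n$. The first lemma turns a local solution into a global one. It uses neither $\W r$ nor $\RH q$.

\begin{lemma}\label{cutoff}
Let $u$ be a solution in $2Q$ with datum $F$, and let $G=|\nabla u|+h_F$. Suppose that $G\le G_0+G_1$ on $2Q$, where $0\le G_i\in L^{s_i}(2Q)$ and $m\le s_i<\infty$. Then there is $\tilde F\in L^{p'}(\Omega)$, vanishing outside $2Q$, such that
\[
T\tilde F=\nabla u\quad\text{and}\quad|\tilde F-F|\le C\la G_{2Q,m}^{p-1}\qquad\text{on }Q.
\]
Moreover, $h_{\tilde F}\le Ch_F+H_0+H_1$ on $2Q$, with
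\[
\la{H_i}_{2Q,\gamma s_i}\le C\la{G_i}_{2Q,s_i},\qquad i=0,1.
\]
\end{lemma}

\begin{proof}
We may assume that $Q$ is the unit cube centred at the origin. Let $\mu_i$ be the image of the measure $G_i^{s_i}1_{2Q}\,dx$ under $x\mapsto2|x|_\infty$. By the one-dimensional maximal theorem there is $\rho\in(1,9/8)$ with
\begin{equation}\label{slice}
\mu_i([\rho-t,\rho+t])\le Ct\mu_i(\R)\qquad(t>0,\ i=0,1).
\end{equation}
Use the Whitney averages for $O=\R^n\setminus\overline{\rho Q}$. Let $J$ index the cubes $R_j$ that meet $\frac32Q$; these satisfy $R_j^*\subset2Q$. Define the subadditive operator
\[
\mathcal Ag=\sum_{j\in J}\la g_{R_j^*,m}1_{R_j^*}+\la g_{2Q,m}1_{2Q}.
\]
Bounded overlap shows that $\mathcal AG\in L^p$. The cubes $R_j^*$ with $\ell(R_j)=2^{-k}$ lie in a layer of thickness $C2^{-k}$ around $\partial(\rho Q)$. Hence \eqref{slice} gives, for $(g,s)=(G_i,s_i)$,
\begin{equation}\label{gain}
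\begin{aligned}
\no{\mathcal Ag}_{\gamma s}^{\gamma s}
&\le C\la g_{2Q,s}^{\gamma s}+C\sum_{k\ge0}2^{kn(\gamma-1)}\Big(\sum_{j\in J:\,\ell(R_j)=2^{-k}}\int_{R_j^*}g^s\Big)^\gamma\\
&\le C\la g_{2Q,s}^{\gamma s}\Big(1+\sum_{k\ge0}2^{k-k\gamma}\Big)\le C\la g_{2Q,s}^{\gamma s}.
\end{aligned}
\end{equation}

Choose $\eta\in C_c^\infty(\frac32Q)$ equal to one on $\frac54Q$. For $w\in W_0^{1,p}(\Omega)$, let $c(w)=\fint_{2Q}w$ if $\frac32Q\subset\Omega$, and let $c(w)=0$ otherwise. In both cases $\la{w-c(w)}_{2Q,1}\le C\la{\nabla w}_{2Q,1}$, and
\[
Sw=\eta\,(\Pi w-c(w))\in W_0^{1,p}(\Omega\cap2Q).
\]
We have $\nabla Sw=\nabla w$ on $\rho Q$. The Whitney cubes meeting the support of $\nabla\eta$ have sides comparable to one, so \eqref{poinc} and \eqref{whit} imply
\begin{equation}\label{Sw}
|\nabla Sw|\le C\la{\nabla w}_{R_j^*,1}+C\la{\nabla w}_{2Q,1}\qquad\text{on }R_j,\ j\in J.
\end{equation}

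We cut off the flux $\sigma=a(x,\nabla u)-F$ by duality. For $\varphi\in C_c^\infty(\Omega)$ the equation gives $\int\sigma\cdot\nabla S\varphi=0$. By \eqref{Sw},
\[
\Big|\int_{\rho Q}\sigma\cdot\nabla\varphi\Big|=\Big|\int_O\sigma\cdot\nabla S\varphi\Big|\le\int b\,|\nabla\varphi|,
\]
where
\[
b=C\sum_{j\in J}\la\sigma_{R_j^*,1}1_{R_j^*}+C\la\sigma_{2Q,1}1_{2Q}\le C(\mathcal AG)^{p-1}.
\]
The Hahn--Banach theorem in $L^1(b\,dx)$ yields a field $\tau$ with $|\tau|\le b$ such that $\tilde\sigma=\sigma1_{\rho Q}-\tau$ is divergence free in $\Omega$.

Set $\tilde F=a(x,\nabla Su)-\tilde\sigma$. Then $T\tilde F=\nabla Su$. On $\rho Q$ we have $\tilde F=F+\tau$ and $b=C\la\sigma_{2Q,1}$. Outside $\rho Q$ we have $h_{\tilde F}\le C\mathcal AG$ by \eqref{Sw}. The lemma follows from \eqref{gain} with $H_i=C\mathcal AG_i$.
\end{proof}

For the rest of the section we assume $\W r$ and $\RH q$ as in Theorem \ref{general}. We fix $q_1>q$ for which $\RH{q_1}$ holds, and $s_0$ with $m\le s_0<r<\gamma s_0$.

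\begin{lemma}\label{approx}
There is $C$ such that for every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $u$ be a solution in $3Q$ with datum $F$, and suppose that
\[
\la{\nabla u}_{3Q,s_0}\le A,\qquad\la{h_F}_{3Q,r}\le\delta A.
\]
Then $|\nabla u|\le V+W$ on $2Q$, where $\la V_{2Q,q_1}\le CA$ and $\la W_{2Q,s_0}\le\varepsilon A$.
\end{lemma}

\begin{proof}
Define $s_{i+1}=\min(\gamma s_i,p)$, and let $k\ge1$ be the first index with $s_k=p$. By covering $2Q$ with a bounded number of small cubes, we may assume the hypotheses on $2^{k+1}Q$ and prove the conclusion on $Q$. Normalize $|Q|=A=1$ and let $\delta\le1$.

\emph{Step 1: reaching the energy exponent.} Put $Q^i=2^{k+1-i}Q$. We claim that for $0\le i\le k$,
\[
|\nabla u|+h_F\le G_0+G_1\ \text{ on }Q^i,\qquad\no{G_0}_{L^{s_0}(Q^i)}\le C\delta,\quad\no{G_1}_{L^{s_i}(Q^i)}\le C.
\]
For $i=0$ take $G_0=h_F$ and $G_1=|\nabla u|$. Suppose the claim holds for some $i<k$. Lemma \ref{cutoff} gives $\tilde F$, vanishing outside $Q^i$, with $T\tilde F=\nabla u$ and $|\tilde F-F|\le C$ on $Q^{i+1}$. We absorb $Ch_F1_{Q^i}$ into $H_0$ and use $\gamma s_0>r$ to obtain
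\[
h_{\tilde F}\le H_0+H_1,\qquad\no{H_0}_r\le C\delta,\quad\no{H_1}_{s_{i+1}}\le C.
\]
Either $s_{i+1}>r$ or $r=s_{i+1}=p$. Thus Lemma \ref{mixed} gives
\[
|T\tilde F|\le U_0+U_1,\qquad\no{U_0}_{r,\infty}\le C\delta,\quad\no{U_1}_{s_{i+1}}\le C.
\]
By Kolmogorov's inequality, the claim holds for $i+1$ with $G_0=h_F+U_0$ and $G_1=U_1$.

We keep $\tilde F,H_0,H_1,U_0,U_1$ from the last step, in which $Q^{i+1}=2Q$ and $s_{i+1}=p$. Let $\tilde u\in W_0^{1,p}(\Omega)$ be the solution with $\nabla\tilde u=T\tilde F$.

\emph{Step 2: a homogeneous solution.} Let $F_1=\tilde F-F$ on $2Q$ and $F_1=\tilde F1_{\{H_1>H_0\}}$ elsewhere, and let $F_0=\tilde F-F_1$. Then $\no{h_{F_1}}_p\le C$ and $\no{h_{F_0}}_r\le C\delta$. Since $F_0$ vanishes outside $4Q$, also $\no{F_0}_1\le C\delta^{p-1}$.

Let $v$ be the solution with $\nabla v=TF_1$, so that $\no{\nabla v}_p\le C$. As $\nabla\tilde u=\nabla u$ on $2Q$, the fields $\tilde F$ and $F$ have the same divergence in $\Omega\cap2Q$. Hence $v$ is homogeneous in $2Q$, and $V=2|\nabla v|$ satisfies $\la V_{Q,q_1}\le C$.

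\emph{Step 3: comparison.} Put $Z=|\nabla\tilde u|+|\nabla v|$ and $O_t=\{M_mZ>t\}$. Subtract the equations for $\tilde u$ and $v$, and test with $(\tilde u-v)^t$. By monotonicity and \eqref{lip},
\[
\int_{O_t^c}D(\nabla\tilde u,\nabla v)\le Ct\delta^{p-1}+Ct^p|O_t|.
\]
Since $r>m$, we have $|O_t|\le C\delta^rt^{-r}+\mu(t)$, where
\[
\mu(t)=|\{M_m(U_1+|\nabla v|)>t/2\}|,\qquad\int_0^\infty t^p\mu(t)\,\frac{dt}t\le C.
\]
Given $L>1$, we can therefore choose $t\in[1,L]$ with $t^p\mu(t)\le C/\log L$. For this $t$,
\begin{equation}\label{small}
|O_t|+\int_{O_t^c}D(\nabla\tilde u,\nabla v)\le\frac C{\log L}+CL^p(\delta^{p-1}+\delta^r).
\end{equation}
The right side can be made arbitrarily small by choosing first $L$ and then $\delta$. By \eqref{D1} we have $|\nabla u|\le V+W$ on $Q$, with
\[
W=CD(\nabla\tilde u,\nabla v)^{1/p}1_{O_t^c}+|\nabla\tilde u|1_{O_t}.
\]
As $\no{1_Q\nabla\tilde u}_{r,\infty}\le C$ and $s_0<r$, Kolmogorov's inequality and \eqref{small} give $\la W_{Q,s_0}\le\varepsilon$.
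\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For a cube $Q$, write $f1_{3Q}=\dive Y_Q$ with $|Y_Q|\le CI_1(|f|1_{3Q})$. Then $u$ is a solution in $3Q$ with datum $F_Q=F+Y_Q$. The assumption on $\nu$ and the local mapping properties of $I_1$ give
\[
\la{h_{F_Q}}_{3Q,r}\le CB(Q).
\]
Put $A(Q)=\la{\nabla u}_{3Q,s_0}$. By $\W r$ and Kolmogorov's inequality, $A(Q_0)\le CB(Q_0)$.

Let $K>1$. The children of $Q$ are the maximal cubes $P\in\mathcal D(Q)$ with $A(P)>KA(Q)$; we denote their collection by $\operatorname{ch}Q$. They are proper subcubes, so $3P\subset2Q$, and maximality gives $A(P)\le2^nKA(Q)$. For large $K$ the maximal theorem gives
\[
\sum_{P\in\operatorname{ch}Q}|P|\le CK^{-s_0}|Q|\le\theta|Q|.
\]
On $Q^\circ=Q\setminus\bigcup\operatorname{ch}Q$ we have $|\nabla u|\le KA(Q)$ almost everywhere. Iterating from $Q_0$ produces a tree of cubes whose sets $Q^\circ$ are disjoint and cover almost all of $Q_0$.

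Take $\varepsilon=K^{-q_1}$. Call a cube $Q\ne Q_0$ of the tree \emph{passive} if $B(Q)<\delta'A(Q)$, where $\delta'>0$ is so small that Lemma \ref{approx} applies to $F_Q$ with this $\varepsilon$ and $A=A(Q)$. Let $\mathcal P$ consist of the remaining cubes of the tree. Thus $A(P)\le CB(P)$ for $P\in\mathcal P$.

If $Q$ is passive, its children lie in the set where $M_{s_0}(1_{2Q}(V+W))>KA(Q)$. This set has measure at most
\[
C\big(K^{-q_1}+(\varepsilon/K)^{s_0}\big)|Q|\le CK^{-q_1}|Q|,
\]
with $C$ independent of $K$. Since $q_1>q$, we can fix $K$ so large that
\begin{equation}\label{contract}
\sum_{P\in\operatorname{ch}Q}|P|A(P)^q\le CK^{q-q_1}|Q|A(Q)^q\le\tfrac12|Q|A(Q)^q
\end{equation}
for every passive $Q$. For any cube of the tree, the left side is at most $(2^nK)^q|Q|A(Q)^q$.

For $P\in\mathcal P$, let $\mathcal T(P)$ consist of $P$ and all passive cubes whose nearest ancestor in $\mathcal P$ is $P$. Put $E_P=\bigcup_{Q\in\mathcal T(P)}Q^\circ$. These sets are disjoint, they cover almost all of $Q_0$, and $|E_P|\ge|P^\circ|\ge(1-\theta)|P|$. Summing \eqref{contract} over the generations of $\mathcal T(P)$ gives
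\[
\int_{E_P}|\nabla u|^q\le K^q\sum_{Q\in\mathcal T(P)}|Q|A(Q)^q\le C|P|A(P)^q\le C|P|B(P)^q.
\]
This is \eqref{partition}. The last assertion follows from H\"older's inequality on each $E_P$.
\end{proof}

\section{Applications}

\subsection{The Meyers range}
The next proposition is of a well-known type; see \cite{IS,Lew,AP}. We include a proof under our hypotheses.

\begin{proposition}\label{meyers}
There are $m<r_0<p<q_0$, depending only on the structural constants, such that $\RH{q_0}$ holds and $\Ls r$ holds for all $r\in[r_0,p]$.
\end{proposition}

\begin{proof}
Choose $s$ with $m\le s<p\le\gamma s$. If $v$ is homogeneous in $2Q$, Lemma \ref{cutoff} and $\Ls p$ give $\la{\nabla v}_{Q,p}\le C\la{\nabla v}_{2Q,s}$. Gehring's lemma yields $\RH{q_0}$.

Now let $\nabla u=TF$, $Z=|\nabla u|+h_F$ and $O_t=\{M_mZ>t\}$. Testing with $u^t$ and using \eqref{lip} and Young's inequality gives
\[
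\int_{O_t^c}Z^p\le C\int_{O_t^c}h_F^p+Ct^p|O_t|.
\]
Let $r=p-\varepsilon\in[(m+p)/2,p)$. Multiply by $\varepsilon t^{-1-\varepsilon}$ and integrate over $t>0$. Together with H\"older's inequality and the maximal theorem, this gives
\[
\int Z^r\le C\int Z^p(M_mZ)^{-\varepsilon}\le C\int h_F^r+C\varepsilon\int Z^r,
\]
with $C$ independent of $\varepsilon$. The last term is finite, and it can be absorbed when $\varepsilon$ is small.
\end{proof}

\subsection{The characterization}
\begin{proof}[Proof of Theorem \ref{main}]
Assume (iii). Then $\W{\min(r,p)}$ holds, and by Proposition \ref{meyers} so does $\RH{\max(q,q_0)}$. Apply Theorem \ref{general} with these exponents and $f=0$. By H\"older's inequality, \eqref{partition} holds with the exponents $r$ and $q$. This gives (i). It also gives (ii), because
\[
\no{TF}_q^q\le C\sum_{P\in\mathcal P}|E_P|\la{h_F}_{3P,r}^q\le C\no{M_rh_F}_q^q\le C\no{h_F}_q^q.
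\]

Conversely, assume (i) or (ii). In case (i), $\W r$ follows from Proposition \ref{forms} below. It remains to prove $\RH q$, and we may assume $q>p$. We use two facts:
\begin{enumerate}
\item[(a)] $\Ls s$ holds for $p\le s<q$;
\item[(b)] $\no{TF}_q\le C|Q|^{1/q}\la{h_F}_{Q,s}$ if $s>q$ and $F$ vanishes outside a cube $Q$.
\end{enumerate}
In case (ii) they follow from Lemma \ref{interp} and H\"older's inequality. In case (i) they follow from Proposition \ref{forms} and Lemma \ref{interp}.

Choose $p=t_0<t_1<\dots<t_k=q$ with $t_{i+1}<\gamma t_i$. Let $v$ be homogeneous in $2Q$. Lemma \ref{cutoff}, followed by (a) or (b), gives
\[
\la{\nabla v}_{Q,t_{i+1}}\le C\la{\nabla v}_{2Q,t_i}.
\]
Thus $\la{\nabla v}_{Q,q}\le C\la{\nabla v}_{2^kQ,p}$ whenever $v$ is homogeneous in $2^kQ$. Covering by smaller cubes gives $\RH q$.
\end{proof}

\subsection{Vanishing mean oscillation}\label{s:vmo}
Let $N=1$. We say that $a$ has vanishing mean oscillation if it is defined for all $x\in\R^n$, is $C^1$ in $\xi\ne0$, satisfies
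\[
|\partial_\xi a(x,\xi)|\le\Lambda|\xi|^{p-2},\qquad\partial_\xi a(x,\xi)\eta\cdot\eta\ge\lambda|\xi|^{p-2}|\eta|^2,
\]
and if
\[
\lim_{R\to0}\ \sup_B\ \fint_B\sup_{\xi\ne0}\frac{|a(x,\xi)-\fint_Ba(y,\xi)\,dy|}{|\xi|^{p-1}}\,dx=0,
\]
where $B$ runs over the balls of radius at most $R$. For such $a$ and a bounded $C^1$ domain, $\Ls q$ holds for every $q\in(p,\infty)$. This is a special case of the global estimates of Mengesha and Phuc \cite{MP} and of Byun and Ryu \cite{BR}.

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from Proposition \ref{meyers} and Theorem \ref{main}(iii). The second follows from $\W{r_0}$, the estimate just quoted, and Theorem \ref{main}(ii).
\end{proof}

\section{Case of Dini coefficients}

In this section we assume the hypotheses of Theorem \ref{dini}, and $\nabla u=TF$. We fix $r<2$ for which Proposition \ref{meyers} gives $\Ls r$ in $\Omega$, in balls and in half-balls, for all coefficients with the given $\lambda,\Lambda$.

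We need one classical estimate. Let $B$ be the unit ball or the upper unit half-ball, and let $\bar a$ be a quadratic coefficient independent of $x$. Suppose that $v\in W^{1,2}(B)$ solves $\dive\bar a(\nabla v)=0$ and vanishes on the flat part of $\partial B$, if there is one. Then
\begin{equation}\label{dg}
[\nabla v]_{C^\alpha(\frac34B)}\le C\no{\nabla v}_{L^1(B)},
\end{equation}
where $\alpha\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda$. This is De Giorgi's theorem for the derivatives of $v$. At the boundary it is applied to the tangential derivatives, and the equation supplies $\partial_n^2v$; see \cite[Chapter 13]{GT}. The norm on the right is lowered to $L^1$ by the usual self-improvement of supremum estimates.

We consider cubes that meet $\Omega$ and have side at most a small number $\rho_0$. For such a cube let $P^+=3P\cap\Omega$, so that $|P^+|$ is comparable to $|P|$. Let
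\[
\mathcal E(P)=\min_{\xi\in\R^n}\la{\nabla u-\xi}_{P^+,r},
\]
and let $\xi_P$ be a minimizer.

\begin{lemma}\label{excess}
If $P\in\mathcal D(Q)$ meets $\Omega$ and $P\ne Q$, then
\[
\mathcal E(P)\le C\Big(\frac{\ell(P)}{\ell(Q)}\Big)^{\alpha/2}\mathcal E(Q)+C\max_R\big(\la F_{3R,r}+\omega(\ell(Q))\la{\nabla u}_{3R,r}\big),
\]
where $R$ runs over the cubes of $\mathcal D(Q)$ that strictly contain $P$.
\end{lemma}

\begin{proof}
It suffices to prove, for $P\subset R$ and $\kappa=\ell(P)/\ell(R)$, that
\begin{equation}\label{onestep}
\mathcal E(P)\le C\kappa^\alpha\mathcal E(R)+C\kappa^{-n}\big(\la F_{3R,r}+\omega(\ell(R))\la{\nabla u}_{3R,r}\big).
\end{equation}
The lemma then follows by iteration with a fixed small $\kappa$. Inequality \eqref{onestep} is trivial unless $\kappa$ is small.

Fix $x\in P\cap\Omega$, put $\bar a=a(x,\cdot)$, and let $c>0$ be small. If $\dist(x,\partial\Omega)\ge c\ell(R)$, let $B=B(x,c\ell(R))$ and let $\Psi$ be the identity. Otherwise, place the origin at a nearest boundary point and rotate so that $\Omega$ is locally $\{y_n>\varphi(y')\}$ with $\nabla\varphi(0)=0$. In this case let $\Psi(y)=(y',y_n-\varphi(y'))$, and let $B$ be the upper half-ball of radius $\ell(R)/4$. In both cases $\Psi^{-1}B\subset R^+$, $\Psi(P^+)\subset\frac34B$, and $|D\Psi-I|\le C\omega(\ell(R))$ on $\Psi^{-1}B$. The function $\hat u=u\circ\Psi^{-1}$ therefore solves $\dive\bar a(\nabla\hat u)=\dive\hat F$ in $B$, with
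\begin{equation}\label{flat}
|\hat F\circ\Psi|+|(\nabla\hat u)\circ\Psi-\nabla u|\le C|F|+C\omega(\ell(R))|\nabla u|.
\end{equation}

Let $v\in\hat u+W_0^{1,2}(B)$ solve $\dive\bar a(\nabla v)=0$. Applying $\Ls r$ in $B$ to the coefficient $\bar a(\nabla v(y)+\xi)-\bar a(\nabla v(y))$ gives
\[
\la{\nabla\hat u-\nabla v}_{B,r}\le C\la{\hat F}_{B,r}.
\]
For constant $\xi$, the function $v-\xi\cdot y$ solves the equation with coefficient $\bar a(\xi+\cdot)-\bar a(\xi)$. So \eqref{dg} applies to it, provided that $\xi$ is normal to the flat boundary in the half-ball case. This proviso costs only a constant: since $\hat u$ vanishes on the flat boundary, the trace and Poincar\'e inequalities bound the tangential part of any $\xi$ by $C\la{\nabla\hat u-\xi}_{B,1}$. We obtain
\[
\min_\xi\la{\nabla\hat u-\xi}_{\Psi(P^+),r}\le C\kappa^\alpha\min_\xi\la{\nabla\hat u-\xi}_{B,r}+C\kappa^{-n}\la{\hat F}_{B,r}.
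\]
Together with \eqref{flat}, this proves \eqref{onestep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dini}]
Define the children of $Q$ as the maximal $P\in\mathcal D(Q)$ that meet $\Omega$ and satisfy
\[
\la F_{3P,r}>K\la F_{3Q,r}\quad\text{or}\quad\la{\nabla u-\xi_Q}_{P^+,r}>K\mathcal E(Q).
\]
Their total measure is at most $CK^{-r}|Q|$. In particular, $(\ell(P)/\ell(Q))^n\le CK^{-r}$ for each child. Fix $K$ so large that the children occupy at most half of $Q$ and the first term in Lemma \ref{excess} is at most $\frac12\mathcal E(Q)$. The cubes $R$ in that lemma satisfy neither stopping condition. Hence, with constants now depending on $K$, each child satisfies
\begin{equation}\label{child}
\begin{aligned}
\mathcal E(P)&\le\tfrac12\mathcal E(Q)+C\la F_{3Q,r}+C\omega(\ell(Q))\big(|\xi_Q|+\mathcal E(Q)\big),\\
|\xi_P-\xi_Q|&\le2\la{\nabla u-\xi_Q}_{P^+,r}\le C\mathcal E(Q).
\end{aligned}
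\end{equation}
On $Q^\circ\cap\Omega$, where $Q^\circ$ is $Q$ without its children, we have $|\nabla u-\xi_Q|\le K\mathcal E(Q)$ almost everywhere.

Fix a cube $Q_0\supset\Omega$. Start the iteration from those cubes that meet $\Omega$ in one generation of $\mathcal D(Q_0)$, of side $\rho\le\min(\rho_0,\ell(Q_0)/2)$. Almost every $x\in\Omega$ lies in a finite chain of successive children $Q_1\supset\dots\supset Q_k$, with $\ell(Q_1)=\rho$ and $x\in Q_k^\circ$. Put $\Sigma=\sum_{j=1}^k\mathcal E(Q_j)$. By \eqref{child}, each $|\xi_{Q_j}|$ and also $|\nabla u(x)|$ is at most $|\xi_{Q_1}|+C\Sigma$, and
\[
\Sigma\le2\mathcal E(Q_1)+C\sum_{j=1}^k\la F_{3Q_j,r}+C\big(|\xi_{Q_1}|+\Sigma\big)\sum_{i\ge0}\omega(2^{-i}\rho).
\]
By the Dini condition we can fix $\rho$, independently of $F$, so that the multiple of $\Sigma$ on the right is absorbed. Moreover, $\Ls r$ gives $|\xi_{Q_1}|+\mathcal E(Q_1)\le C_\rho\la F_{3Q_0,r}$. Therefore
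\[
|\nabla u(x)|\le C\sum_{j=0}^k\la F_{3Q_j,r}.
\]
Let $\mathcal P$ consist of $Q_0$ and all the selected cubes. Assign half of $Q^\circ$ to each selected $Q$, and all that remains to $Q_0$. This shows that $\mathcal P$ is $\frac14$-sparse.
\end{proof}

\section{A counterexample at the endpoint}

We construct an equation for which the mean gradient on balls centred at the origin nearly follows an ordinary differential equation in the scale. This equation runs a flow backwards and then forwards, so every orbit returns to its starting point. A very small push at the turning point, however, doubles the gradient.

\subsection{The coefficient}
Write $t=\log(1/|x|)$ and $\vartheta=x/|x|$. Dots denote derivatives in $t$. Let $\psi\in C^\infty(\R)$ be positive on $(1,3)$ and zero elsewhere. For $j\ge0$ let $\psi_j(y)=2^j\psi(2^{-j}y)$, and let $\Phi_z^j$ be the flow of $\psi_j$ at time $z$. Choose $\beta_j\ge1$ so large that
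\begin{equation}\label{kick}
0<\Phi^j_{-\beta_j}(2^{j+1})-2^j\le2^{-j}.
\end{equation}
Partition $[1,\infty)$ into consecutive intervals $I_j=[t_j,t_{j+1})$ of lengths $L_j\ge2^j$. We shall impose finitely many lower bounds on each $L_j$. To begin with, we require $\tau_j=\beta_j/L_j$ to decrease to zero and $\tau_0$ to be small.

Fix $\phi\in C_c^\infty(0,1)$ with $0\le\phi\le1$ and $\phi=1$ on $[\frac13,\frac23]$. On $I_j$ set
\[
z(t)=-\beta_j\,\phi\Big(\frac{t-t_j}{L_j}\Big),\qquad b(t,y)=\dot z(t)\psi_j(y),
\]
and let $b=0$ for $t<1$. Define
\[
a(x,\xi)=\xi+\frac n{n-1}\,b(t,\xi_1)\,\vartheta_1\vartheta .
\]
For $t\in I_j$ we have $|\partial_yb|\le C\tau_j$ and $|\nabla_xa|\le C\tau_j|\xi|/|x|$. Thus $a$ is a quadratic coefficient in $\Omega=B(0,1)$, and it satisfies \eqref{modulus} with $\omega(0+)=0$.

\subsection{The Lipschitz estimate}
Away from the origin, $a$ is Lipschitz in $x$ at the scale $|x|$. The classical interior and boundary gradient estimates therefore hold in the balls $B(x,\rho)$, $\rho\le|x|/2$, with uniform constants. To prove $\RH\infty$, it is then enough to show the following. Let $B_t=B(0,e^{-t})$ and $Y(t)=\la{\nabla v}_{B_t,2}$. If $\dive a(x,\nabla v)=0$ in $B_{t_*}$ and $t_*\ge1$, then
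\begin{equation}\label{centred}
Y(t)\le CY(t_*)\qquad(t\ge t_*).
\end{equation}

Put $Y^*(t)=\max_{[t_*,t]}Y$, $\xi(t)=\fint_{B_t}\nabla v$ and $X(t)=\la{\nabla v-\xi(t)}_{B_t,2}$. The field $H=a(x,\nabla v)-\nabla v$ satisfies $|H|\le C\tau_j|\nabla v|$ in $B_{t_j}$. Comparison with the harmonic function having the same boundary values gives
\[
X(t+k)\le Ce^{-k}X(t)+Ce^{nk/2}\tau_jY(t)
\]
for $t\ge\max(t_*,t_j)$ and $k\ge0$. Iterating with a fixed large $k$, we get
\begin{equation}\label{X}
X(t)\le Ce^{-(t-t')/2}X(t')+C\tau_jY^*(t),\qquad t\ge t'\ge\max(t_*,t_j).
\end{equation}

The divergence theorem, polar coordinates and $\dive(\nabla v+H)=0$ give, for almost every $t$,
\begin{gather*}
\xi-\dot\xi=n\fint_{\partial B_t}(\nabla v\cdot\vartheta)\vartheta,\qquad
\xi+\fint_{B_t}H=n\fint_{\partial B_t}\big((\nabla v+H)\cdot\vartheta\big)\vartheta,\\
\frac d{dt}\fint_{B_t}H=n\fint_{B_t}H-n\fint_{\partial B_t}H .
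\end{gather*}
Since $H$ is parallel to $\vartheta$, the locally absolutely continuous function $\zeta=\xi+\frac1n\fint_{B_t}H$ satisfies
\[
\dot\zeta=(n-1)\fint_{\partial B_t}H=n\fint_{\partial B_t}b(t,\partial_1v)\vartheta_1\vartheta.
\]
As $n\fint_{\partial B_t}\vartheta_1\vartheta=e_1$, it follows that on $I_j$
\[
|\dot\zeta-b(t,\zeta_1)e_1|\le C\tau_j\fint_{\partial B_t}|\nabla v-\zeta(t)|.
\]
The integral of the last average over an interval $[t'',t''+1]$ is at most $CX(t'')+C\tau_jY(t'')$. Let $t'=\max(t_*,t_j)\le t\le t_{j+1}$. Summing over unit intervals and using \eqref{X}, we find
\[
\int_{t'}^t|\dot\zeta-b(\cdot,\zeta_1)e_1|\le C\tau_j(1+\tau_jL_j)Y^*(t)\le C\tau_j\beta_jY^*(t).
\]
Let $\Phi^j$ act on the first coordinate of a vector. Since $\int_{I_j}|\dot z|\le C\beta_j$, Gronwall's inequality yields
\[
\big|\zeta(t)-\Phi^j_{z(t)-z(t')}\zeta(t')\big|\le\varepsilon_jY^*(t),\qquad\varepsilon_j=C\tau_j\beta_je^{C\beta_j}.
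\]
We take the $L_j$ so large that $\sum_j\varepsilon_j\le1/12$.

The flow $\Phi^j$ moves only points of $(2^j,3\cdot2^j)$, so it increases lengths by at most a factor $3$. Over a whole interval $I_j$ it is the identity, because $z(t_j)=z(t_{j+1})=0$. At most two of the $I_j$ are partly covered by $[t_*,t]$. Hence
\[
|\zeta(t)|\le9|\zeta(t_*)|+\tfrac14Y^*(t).
\]
Finally, $Y\le|\zeta|+X+C\tau_0Y$. With \eqref{X} for $j=0$ and $t'=t_*$, this gives
\[
Y^*(t)\le CY(t_*)+(\tfrac14+C\tau_0)Y^*(t).
\]
For small $\tau_0$ we obtain \eqref{centred}.

\subsection{Failure of the sparse bound}
Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Let $y(t)=\chi(t)$ on $[0,1]$, and on $I_j$ let
\[
y(t)=2^j+\chi\Big(\frac{t-t_j}{L_j}\Big)\Big(\Phi^j_{z(t)}(2^{j+1})-2^j\Big).
\]
Then $y$ is smooth, and $2^j\le y\le2^{j+1}$ on $I_j$. It solves $\dot y=b(t,y)$ on the first and last thirds of $I_j$. On the middle third $b=0$, and $|\dot y|\le C2^{-j}/L_j$ by \eqref{kick}. On $I_j$ the function $y$ depends only on $j$ and $(t-t_j)/L_j$. So for large $L_j$ we have $|\dot y|\le1$ and
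\begin{equation}\label{defect}
|\dot y-b(t,y)|+|\ddot y|+\tau_j|\dot y|\le C2^{-j}/L_j\qquad\text{on }I_j .
\end{equation}

Set $u(x)=y(t)x_1$, so that $\nabla u=ye_1-\dot y\,\vartheta_1\vartheta$. Since $y\le Ct$, we have $u\in W_0^{1,2}(\Omega)$. Also $|\nabla u(x)|\to\infty$ as $x\to0$.

A field $k_1(t)e_1+k_2(t)\vartheta_1\vartheta$ has divergence $((n-1)k_2-\dot k_1-\dot k_2)\vartheta_1/|x|$ away from the origin. Therefore
\[
\sigma=\Big(y-\frac{\ddot y}{(n-1)^2}\Big)e_1+\Big(\frac{\dot y}{n-1}+\frac{\ddot y}{(n-1)^2}\Big)\vartheta_1\vartheta
\]
is divergence free there. It is divergence free in all of $\Omega$, since it grows at most logarithmically. Thus $\nabla u=TF$ for
\[
F=a(x,\nabla u)-\sigma=\frac{\ddot y}{(n-1)^2}(e_1-\vartheta_1\vartheta)+\frac n{n-1}\big(b(t,\partial_1u)-\dot y\big)\vartheta_1\vartheta .
\]
By \eqref{defect}, $F$ is bounded and $\sum_{k\ge0}\sup_{k\le t\le k+1}|F|<\infty$. For every $r\in[1,\infty)$ it follows that
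\begin{equation}\label{sumF}
\sum_{k\in\mathbb Z}\la F_{B_k,r}<\infty .
\end{equation}

Suppose that $\Sp{r,\infty}$ holds, and apply it to $g=1_{B_t}$. Only cubes meeting $B_t$ contribute. By sparseness, those of side at most $e^{-t}$ contribute at most $C\no F_\infty|B_t|$. Among the larger ones, only boundedly many have side in a given interval $(e^{-k-1},e^{-k}]$. Each of these contributes at most $C|B_t|\la F_{B_{k-k_0},r}$, where $k_0=k_0(n)$. By \eqref{sumF}, the averages $\la{\nabla u}_{B_t,1}$ stay bounded as $t\to\infty$. This contradiction proves Theorem \ref{counter}.\qed

\section{Sparse forms}

It remains to prove the consequences of the sparse bound used in Theorem \ref{main}. The argument is standard (compare \cite{CCDO}) and needs no linearity.

\begin{proposition}\label{forms}
Let $m<r<q<\infty$ and assume $\Sp{r,q}$. Then $\W r$ holds, $\Ls s$ holds for $r<s<q$, and $\no{TF}_q\le C\no{h_F}_{q,1}$.
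\end{proposition}

\begin{proof}
Write $h=h_F$. Sparseness gives
\[
\int|TF|\,g\le C\int M_rh\;M_{q'}g .
\]
The right side is bounded by $C\no h_s\no g_{s'}$ for $r<s<q$. It is also bounded by
\[
C\no{M_rh}_{q,1}\no{M_{q'}g}_{q',\infty}\le C\no h_{q,1}\no g_{q'}.
\]
Duality proves the last two assertions.

For the first, let $E=\{|TF|>t\}$ have positive measure. Put $K=C_1\no h_r|E|^{-1/r}$, with $C_1$ so large that $E'=E\setminus\{M_rh>K\}$ satisfies $|E'|\ge|E|/2$. Every cube $P$ meeting $E'$ in positive measure has $\la h_{3P,r}\le K$. Taking $g=1_{E'}$ and any $s\in(r,q)$, we get
\begin{align*}
t|E|&\le C\no{\min(M_rh,K)}_s\no{M_{q'}g}_{s'}\\
&\le C\big(K^{s-r}\no h_r^r\big)^{1/s}|E|^{1/s'}\le CK|E|.
\end{align*}
This is $\W r$.
\end{proof}

The weighted estimates for sparse forms in \cite[Proposition 6.4]{BFP} apply to all the bounds obtained here with $r<2<q$. For instance, under the hypotheses of Theorem \ref{dini} they give
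\[
\no{\nabla u}_{L^s(w)}\le C[w]_{A_{s/r}}^{\max(1,\frac1{s-r})}\no F_{L^s(w)}
\]
for $r<s<\infty$, $w\in A_{s/r}$ and $F\in L^2(\Omega)\cap L^s(w)$.

\end{document}
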